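# Weighted diversity of intersecting families: the plane of order three and a linear threshold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $f(n,r,C)$ be the maximum of $d_C(\mathcal F)=|\mathcal F|-C\Delta(\mathcal F)$ over intersecting families $\mathcal F\subseteq\binom{[n]}r$. These are the best previous results that I know, quoted from memory except for [MPW].

* For $C=1$, the value is $\binom{n-3}{r-2}$. Lemons and Palmer proved this for large $n$, Kupavskii [K] for $n$ linear in $r$, and Frankl and Wang for $n>36r$.
* For $1<C<3/2$, Magnan, Palmer and Wood [MPW] found the value for large $n$. Frankl and Wang [FW] later proved it for $n\ge 42r/(3-2C)$.
* For $3/2\le C<7/3$, the main theorem of [MPW] shows that the extremal families come from the Fano plane, provided $n$ is superexponential in $r$. The authors suggest that a polynomial threshold should suffice.
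* For $C\ge7/3$, I know only order-of-magnitude bounds. It is conjectured in [MPW] that for $7/3\le C<13/4$ the extremal families come from the projective plane of order 3, with $f\approx(13-4C)\binom{n-13}{r-4}$.

We prove this conjecture in exact form, and we obtain a threshold linear in $r$ throughout $1\le C<13/4$.

Let $\mathbb K,\mathbb D,\mathbb F,\mathbb P$ be the triangle, the $2$-$(6,3,2)$ design, the Fano plane and the plane of order 3. All four are intersecting and point-transitive. For a design $\mathcal P$ on a $v$-set $V\subseteq[n]$, put
$$\mathcal A(\mathcal P)=\Big\{F\in\tbinom{[n]}r: F\text{ contains a block},\ |F\cap V|<v/C\Big\},\qquad 
\Lambda(\mathcal P)=\sum_{F\in\mathcal A(\mathcal P)}\Big(1-\frac{C|F\cap V|}v\Big).$$
Define $\mathcal A^+(\mathcal P)$ in the same way with $\le$ in place of $<$. A family $\mathcal F$ has *type $\mathcal P$* if, for some copy of $\mathcal P$, we have $\mathcal A(\mathcal P)\subseteq\mathcal F\subseteq\mathcal A^+(\mathcal P)$ and all points of $V$ have the same degree in $\mathcal F$. Write $x_+=\max(x,0)$.

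**Theorem 1.** There is an absolute constant $K$ such that, for $r\ge4$, $1\le C<13/4$ and $n\ge Kr/(13-4C)$,
$$f(n,r,C)=\max\{\Lambda(\mathbb K),\Lambda(\mathbb D),\Lambda(\mathbb F),\Lambda(\mathbb P)\}.$$
The extremal families are exactly those of type $\mathcal P$, where $\mathcal P$ attains the maximum.

**Corollary 2.** There is an absolute constant $K$ such that the following hold for $r\ge4$.

(a) The main theorem of [MPW], for $3/2\le C<7/3$, holds whenever $n\ge Kr/(7-3C)$.

(b) If $7/3\le C<13/4$ and $n\ge Kr/(13-4C)$, then the extremal families are those of type $\mathbb P$, and
$$f(n,r,C)=(13-4C)\binom{n-13}{r-4}+(117-45C)_+\binom{n-13}{r-5}.$$

Both thresholds have the correct order as $C$ approaches the right endpoint (for $r\ge5$ in (b)). I do not compute $K$. We also settle infinitely many further intervals.

**Theorem 3.** For every prime power $q\ge4$ there are $\eta,K>0$ with the following property. Put $v=q^2+q+1$. If $q-\eta\le C<v/(q+1)$, $r\ge q+1$ and $n\ge Kr/(v-(q+1)C)$, then
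$$f(n,r,C)=(v-(q+1)C)\binom{n-v}{r-q-1}.$$
The extremal families are exactly the families $\{F:F\cap V\text{ is a line}\}$, for a projective plane of order $q$ on $V$.

The main new ingredient is the following inequality. For a finite family with positive weights $w$, let $W$ be the total weight and $D$ the maximum weighted degree.

**Theorem 4.** If an intersecting family of 4-sets has weights at most 1 and contains no copy of $\mathbb P$, then $3W-7D<11$.

For $\mathbb P$ with unit weights, $3W-7D=11$.

Weighted kernels appear in [MPW]. Combining juntas with the Kruskal–Katona theorem follows [K]. Lemma 6 is an irregular variant of the Delsarte-type counting that Ihringer and Kupavskii applied to regular intersecting families.

## 2. Tools

A *cover* of a family is a set meeting all its members. We use the following published results.

* **Füredi [F].** A weighted intersecting family of sets of size at most $k$, where $k\ge3$, satisfies $W\le(k-1+1/k)D$. If it contains no projective plane of order $k-1$, then $W\le(k-1)D$.
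* **Dinur–Friedgut [DF].** For each $\ell\ge2$ there are $j,c$ with the following property. If $j<r<n/2$ and $\mathcal F\subseteq\binom{[n]}r$ is intersecting, then all but at most $c\binom{n-\ell}{r-\ell}$ members of $\mathcal F$ lie in an intersecting family whose membership depends only on the intersection with a fixed set of at most $j$ points.
* **Kruskal–Katona, in Lovász's form.** If a family has $\binom yb$ members of size $b$, with $y\ge b$ real, then for $a\le b$ at least $\binom ya$ sets of size $a$ lie inside its members.
* **Bruen [B].** A cover of a projective plane of order $q$ that contains no line has at least $q+\sqrt q+1$ points.
* An intersecting family of triples with no cover of size 2 has at most 10 members. This is classical; see the appendix of [MPW].

In a weighted family, let $d(S)$ be the weight of the members containing $S$, and $m(S)$ the weight of those disjoint from $S$. Put $\operatorname{ex}(S)=\sum_e w(e)(|e\cap S|-1)_+$. Then
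$$\sum_{u\in S}d(u)=W-m(S)+\operatorname{ex}(S).\tag{1}$$
We write $S+u$ and $S-u$ for adding and removing a point.

## 3. Proof of Theorem 4

### 3.1 Normalisation

Suppose $\mathcal H$ is a counterexample. If a member contains a 3-element cover and its fourth point lies in another member, replace that point, in this member only, by a new point. The result is still a counterexample. The number of points grows and is at most $4|\mathcal H|$, so this process terminates. We may therefore assume:

$(*)$ If $u\in e\in\mathcal H$ and $e-u$ is a cover, then $u$ lies in no other member.

Scale the weights down so that $3W-7D=11$, and write
$$D=3t+1,\qquad W=7t+6,\qquad s=3D-W=2t-3,\qquad g=W-2D=t+4=\frac{11+s}2.$$
By Füredi's theorem $s\ge0$, that is, $t\ge3/2$. By (1), every pair $P$ and every triple $T\supset P$ satisfy
$$m(P)\ge g+d(P),\qquad 2d(T)\le d(P)+d(T)\le \operatorname{ex}(T)\le s+m(T).\tag{2}$$

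For a triple $T$, let $L(T)=\{u:T+u\in\mathcal H\}$ and $\ell(T)=|L(T)|$. Every member disjoint from $T$ contains $L(T)$. Hence $\ell(T)\ge4$ implies $m(T)\le1$, and $\ell(T)\ge5$ implies $m(T)=0$.

If $d(T)>3$, then $\ell(T)\ge4$, so (2) gives $2d(T)\le s+1$. Thus every triple satisfies
$$d(T)\le\kappa:=\max\{3,(s+1)/2\}=\max\{3,t-1\}.$$
Consequently $\ell(T)\ge3$ implies $m(T)\le\kappa$.

### 3.2 Shared triples are almost covers

Call a triple $T$ *shared* if $\ell(T)\ge2$. Define
$$\mu_0=\begin{cases}\max\{3,\,1+3s/4\}&\text{if }s\le3\ \ (t\le3),\\ \max\{4,\,t-1\}&\text{if }s>3\ \ (t>3).\end{cases}$$
Note that $\mu_0\ge\kappa$, and that $\mu_0\le3+s/12$ when $s\le3$.

**Lemma 5.** Every shared triple $T$ has $m(T)\le\mu_0$.

*Proof.* Choose a shared triple $T$ maximising $\mu=m(T)$, and suppose $\mu>\mu_0$. Then $L(T)$ is a pair $\{a,b\}$, so $d(T)\le2$.

The members disjoint from $T$ have the form $abxy$. The pairs $xy$ form a graph $G$ of weight $\mu$ that avoids $T\cup\{a,b\}$. It has at least four edges, and at least five if $s>3$. It is not a star, since $\mu>\kappa$.

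Let $\mathcal M$ consist of the members disjoint from $\{a,b\}$. By (2), its weight $M$ satisfies
$$M\ge g+\mu.\tag{3}$$
Every member of $\mathcal M$ meets $T$ and covers $G$.

For a triple $Z$ of vertices of $G$, let $c(Z)\le3$ be the total weight of the members $Z+z$ with $z\in T$. If $c(Z)>1$, then $Z$ is shared. If $c(Z)>2$, then $L(Z)\supseteq T$, so $m(Z)\le d(T)\le2$. By (2),
$$c(Z)>1\Rightarrow\operatorname{ex}(Z)\le s+\mu,\qquad c(Z)>2\Rightarrow \operatorname{ex}(Z)\le s+2.\tag{4}$$
In particular, $c(Z)\le\max\{2,1+s/2\}$.

**Case 1: $G$ has no cover of size 2.** The edge-minimal graphs with this property are $K_4$, $C_5$, $K_3+K_2$ and $3K_2$. Since $G$ has at least four edges, it contains one of
$$K_4,\quad C_5,\quad K_3+K_2,\quad P_4+K_2,\quad P_3+2K_2,\quad 4K_2.$$
Here $P_i$ is the path on $i$ vertices and $+$ is disjoint union. Each of these graphs has at most six covers of size 3, and each such cover meets at most two of the others in exactly one vertex.

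We have $M=\sum c(Z)$, summed over the 3-covers of $G$. Choose $Z$ with $c=c(Z)$ largest. Since $M>6$, we have $c>1$. Hence every cover $Z'$ disjoint from $Z$ has $c(Z')=0$, and
$$\operatorname{ex}(Z)\ge2c+(M-3c)=M-c.$$
If $c>2$, then (4) gives $M\le s+5$, whereas (3) and $\mu>(s+1)/2$ give $M>s+6$. If $c\le2$, then $M\le12$ and $M\le s+\mu+2$. Adding these gives $2M\le14+s+\mu<2(g+\mu)$, contradicting (3).

In the remaining cases $G$ has a cover $Q=\{u,u'\}$. Let $A$ and $B$ be the neighbourhoods of $u$ and $u'$ outside $Q$, with $|A|\ge|B|\ge1$.

**Case 2: $|B|=1$.** All but one of the edges of $G$ contain $u$. So $R=\{a,b,u\}$ satisfies
$$2\mu-1\le d(ab)+d(R)\le s+m(R).$$
A member disjoint from $R$ meets $T$ and contains all $G$-neighbours of $u$. If $s>3$, there are at least four such neighbours, so $m(R)=0$. If $s\le3$, there are at least three, so $m(R)\le\max\{2,1+s/2\}$. Either way $\mu\le\mu_0$, a contradiction.

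From now on $|B|\ge2$. A cover of $G$ that does not contain $Q$ contains $B+u$, or $A+u'$, or $A\cup B$. The last option is needed only if $uu'\notin G$. Call the sets on this list the *alternatives*.

Unless $G$ is $C_4$ or $P_5$, all alternatives have size at least 3 and at most two are triples. If $G$ has at least six edges, at most one is a triple. Alternatives of size at least 4 lie in no member of $\mathcal M$. Let $h$ be the weight of the members of $\mathcal M$ containing $Q$.

**Case 3: $|B|\ge2$ and $s\le3$.** Some $z\in T$ has $d(Q+z)\ge h/3$. If $h>3$, this triple is shared, so (2) gives $4h/3\le s+\mu$. As $\mu>3\ge s$,
$$h\le\max\{3,\tfrac34(s+\mu)\}<\mu+s/2.\tag{5}$$
By (3), $M-h>11/2$. Each triple has $c(Z)\le5/2$, so $G$ is $C_4$ or $P_5$. In particular $\mu\le4$.

If $G=C_4$, every cover contains one of the two diagonals. Applying the first bound in (5) to the other diagonal gives $M-h\le21/4$, a contradiction.

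If $G=P_5$, the alternatives are three triples $Z_0,Z_1,Z_2$, where $Z_0=A\cup B$ shares two points with each of the others. Put $c_i=c(Z_i)$, with $c_1\ge c_2$. Then $c_0+c_1+c_2>11/2$.

* If $c_1>2$, then (4) gives $11/2<2c_1+c_0\le\operatorname{ex}(Z_1)\le5$.
* Otherwise $c_0>3/2$, and (4) gives $7<2c_0+c_1+c_2\le\operatorname{ex}(Z_0)\le7$.

Both are impossible.

**Case 4: $|B|\ge2$ and $s>3$.** Now $G$ has at least five edges, so
$$h\ge M-6\ge\mu+(s-1)/2>\max\{5,s\}.\tag{6}$$
Let $H=\{e\setminus Q:Q\subset e\in\mathcal M\}$. This graph has weight $h$ and is covered by $T$.

A point $z\in T$ of weighted $H$-degree greater than 1 has at most three $H$-neighbours. Otherwise $h+1<\operatorname{ex}(Q+z)\le s+1$, contrary to (6). Hence all weighted $H$-degrees on $T$ are at most 3, and $h\le9$. It follows that $\mu\le5$, since otherwise $G$ has at least six edges and $h\ge M-3>9$.

Let $\mathcal N$ consist of the members disjoint from $Q$. Each of them covers $H$. Each also meets $T$, because $Q$ covers $G$. By (2) and (6), their total weight satisfies
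$$m(Q)\ge g+h\ge5+s+\mu>12.\tag{7}$$
If all three triples $Q+z$, $z\in T$, were shared, we would have
$$3\mu\ge\sum_{e\in\mathcal N}w(e)(3-|e\cap T|)\ge2m(Q)-\operatorname{ex}(T)\ge11+2h-\mu.$$
This is impossible, as $\mu\le5<h$.

So we can write $T=\{z_1,z_2,z_3\}$ with $z_3$ in at most one edge of $H$. Then $s<h\le7$, so $\kappa<4$. Since $h>5$, we may assume $z_1$ has weighted $H$-degree greater than 2. It therefore has exactly three neighbours, and the members of $\mathcal N$ avoiding $z_1$ have weight at most $\kappa$. The graph $H-z_1$ has at least three edges.

Suppose $z_2$ has at least three neighbours in $H-z_1$. Then at most one member of $\mathcal N$ contains $z_1$ and avoids $z_2$. Hence $m(Q)\le\kappa+1+\operatorname{ex}(T)<5+s+\mu$, contradicting (7).

Otherwise $H-z_1$ consists of two edges $z_2x,z_2x'$ and an edge $z_3y$ with $y\notin T$. Then $h\le6$, so (6) gives $s<5$ and $\kappa=3$. A member of $\mathcal N$ containing $z_1$ contains one of the triples $z_1xx'$, $z_1z_2y$, $T$. Hence $m(Q)\le3+3+3+2=11$, again contradicting (7). ∎

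### 3.3 A second-moment inequality

For $e\in\mathcal H$ define, with sums over the triples and pairs in $e$,
$$\xi(e)=\sum_{T\subset e}d(T)-w(e)-t-2,\qquad \Gamma(e)=\sum_{P\subset e}\frac{(d(P)-t)_+^2}{d(P)}.$$

**Lemma 6.** Some member $e$ satisfies all of the following:

1. $\xi\ge\Gamma$, and either $\xi>0$ or $w(e)<1$;
2. $\xi-\Gamma>1/6$ if $t\ge3$;
3. $\xi-\Gamma>1/3$ if $3\le t\le4$.

*Proof.* Let $\mathbb E$ denote the average over members $e$ with probabilities $w(e)/W$. Put
$$\rho=W/D>2,\qquad y_u=d(u)/D\in[0,1],\qquad \sigma_1=\sum_{u\in e}y_u,\qquad\sigma_2=\sum_{\{u,v\}\subset e}y_uy_v.$$
Every member meets $e$, so inclusion–exclusion gives
$$\xi=6t+4-D\sigma_1+\sum_{P\subset e}d(P).$$
For each pair $uv$ we have $(d(uv)-t)_+^2\le(d(uv)-ty_uy_v)^2$, that is,
$$d(uv)^2-(d(uv)-t)_+^2\ge2t\,d(uv)y_uy_v-t^2y_u^2y_v^2.$$
Sum over all pairs, divide by $W$, and use $\sum_uy_u^{i+1}=\rho\,\mathbb E\sum_{u\in e}y_u^i$. This gives
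$$\mathbb E\Big(\sum_{P\subset e}d(P)-\Gamma\Big)\ge2t\,\mathbb E\sigma_2-\frac{t^2}{2D}\Big(\rho(\mathbb E\sigma_1)^2-\mathbb E\sum_{u\in e}y_u^3\Big).$$
Since $(\mathbb E\sigma_1)^2\le\mathbb E\sigma_1^2$ and $y^3\ge2y^2-y$, we obtain $\mathbb E(\xi-\Gamma)\ge\mathbb E\psi$, where
$$\psi=6t+4-D\sigma_1+2t\sigma_2-\frac{t^2}{2D}\Big(\rho\sigma_1^2-\sum_{u\in e}(2y_u^2-y_u)\Big).$$
As $\rho>2$, the function $\psi$ is concave in each of its four variables separately. So its minimum on $[0,1]^4$ is attained at a 0–1 vector. Its value $\psi_j$ at a vector with $j$ ones is
$$\psi_0=6t+4,\qquad\psi_1=3t+3-\frac{t^2(4t+5)}{2D^2},\qquad\psi_2=(t+1)\Big(2-\frac{11t^2}{D^2}\Big),$$
$$\psi_3=\frac{3t^2+18t+2}{2(3t+1)^2},\qquad\psi_4=\frac{2t(t-1)(2t-3)}{(3t+1)^2}.$$
The first three values exceed 1. We have $\psi_3>1/6$ always, and $\psi_3>1/3$ for $t\le4$. The function $\psi_4$ is increasing, vanishes at $t=3/2$, and equals $0.36$ at $t=3$.

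Choose $e$ maximising $\xi-\Gamma$. If the maximum is positive, we are done. Otherwise $t=3/2$ and every member has $\xi=\Gamma$. Then $D=11/2$ is not an integer, so we may choose $e$ with $w(e)<1$. ∎

### 3.4 The contradiction

Fix $e=\{1,2,3,4\}$ as in Lemma 6. Put
$$w=w(e),\quad m_i=m(e-i),\quad\alpha_i=d(e-i)-w,\quad\alpha=\sum_i\alpha_i,\quad I=\{i:\alpha_i>0\}.$$
By the definition of $\xi$,
$$3w+\alpha=t+2+\xi,\qquad\text{so}\qquad t+\xi\le\alpha+1.\tag{8}$$
For $i\in I$, Lemma 5 gives $m_i\le\mu_0$. Moreover, $\alpha_i>1$ implies $m_i\le\kappa$, and $\alpha_i>2$ implies $m_i\le1$.

We need four inequalities. First, (2) applied to $e-i$ gives
$$s+m_i\ge2w+\alpha+\alpha_i.\tag{9}$$
Next, let $e=\{i,j,k,l\}$. Then $m(kl)=m_i+m_j+d(ij)-w-\alpha_k-\alpha_l$ and $d(kl)\ge w+\alpha_i+\alpha_j$. By (2) and (8),
$$m_i+m_j+d(ij)\ge g+2w+\alpha\ge2t+5+\xi.\tag{10}$$
Classifying members by their intersection with $e$ gives $2W-\sum_i d(i)=\sum_i m_i-\alpha-2w$. Therefore
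$$m_1+m_2+m_3+m_4\ge2g+2w+\alpha\ge3t+9+\xi.\tag{11}$$
If $\alpha_4=0$, then $m_4\le D-w-\alpha$, and so
$$m_1+m_2+m_3\ge2g-D+3w+2\alpha\ge t+8+2\xi.\tag{12}$$

Suppose $m_i+m_j\le t+5-\delta$ with $\delta>0$. Then (10) gives $\xi\ge\Gamma\ge(\delta+\xi)^2/(t+\delta+\xi)$. Thus
$$m_i+m_j\le t+5-\delta,\ \ \delta>0\quad\Longrightarrow\quad\delta^2\le\xi(t-\delta).\tag{13}$$

**The case $|I|\le1$.** By (8), $\alpha>0$, so $e$ contains exactly one shared triple $T$. It satisfies $d(T)=t+\xi+2(1-w)>t$. By (2), $m(T)>3$. This forces $\ell(T)\le3$, hence $t<3$ and $\kappa=3$. That in turn forces $\ell(T)=2$, hence $t<2$ and $\mu_0=3$. This contradicts Lemma 5.

From now on $|I|\ge2$. By $(*)$, no triple in $e$ is a cover, so every $\alpha_i\le3$.

**The case $|I|=4$.** By (11), $4\mu_0\ge3t+9$, which forces $t\ge13$. Then (8) forces every $\alpha_i=3$. So every $m_i\le1$, contradicting (11).

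Thus $|I|\in\{2,3\}$, and $t+\xi\le10$. Suppose some $\alpha_i>2$. For another $j\in I$ we then have $m_i+m_j\le\max\{5,t\}$. Apply (13) with $\delta=\min\{t,5\}$. It gives $t^2\le0$ if $t\le5$, and $25\le\xi(t-5)\le25/4$ if $t>5$. Hence every $\alpha_i\le2$.

**The case $|I|=3$.** Say $I=\{1,2,3\}$.

* If $t\le3$, then $3\mu_0\le9+s/4<t+8$, contradicting (12).
* If $3<t\le5$, then $\mu_0=4$, so (12) gives $t+2\xi\le4$. By (10), the three pairs in $I$ have $d(ij)\ge t+\xi$. Hence $\xi-\Gamma\le\xi-\frac34\xi^2\le\frac13$, contradicting Lemma 6.
* If $t>5$, then (8) gives $t+\xi\le7$, and (12) gives $t\ge\xi+11/2$. Thus $t+2\xi\le8$. The three pairs in $I$ have $d(ij)\ge7+\xi\ge t+2\xi$. Hence $\xi-\Gamma\le\xi-\frac32\xi^2\le\frac16$, contradicting Lemma 6.

**The case $|I|=2$.** Say $I=\{1,2\}$ and $\alpha_1\ge\alpha_2$.

Suppose first that $t\le3$. Then $2\mu_0\le11/2+t/3$. By (8) and (9),
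$$s+m_1\ge2w+\tfrac32\alpha\ge\tfrac32(t+\xi)+\tfrac12,$$
so $\xi\le(8t-9)/18$. Now (13) with $\delta=(4t-3)/6$ gives $3(4t-3)^2\le(8t-9)(2t+3)$. This says $16t^2-39t+27\le0$, which has no real solution.

Suppose finally that $t>3$. By (8), $\alpha_1>1$ and $t+\xi\le5$.

* If $\alpha_2>1$, then $m_1+m_2\le2\kappa\le t+3$. So (13) gives $4\le\xi(t-2)\le(5-t)(t-2)\le9/4$.
* If $\alpha_2\le1$, then $t\le4$, $m_1\le3$ and $m_2\le4$. By (8) and (9), $2t\ge2w+2\alpha-1\ge2t+2\xi-1$, so $\xi\le1/2$. Now (13) with $\delta=t-2$ gives $(t-2)^2\le1$.

Both are impossible. This proves Theorem 4. ∎

## 4. The corresponding inequality for triples

**Lemma 7.** If an intersecting family of triples has weights at most 1 and contains neither $\mathbb F$ nor $\mathbb D$, then $2W-3D<5$.

*Proof.* Suppose $2W-3D\ge5$. Füredi's theorem gives $W\le2D$. Hence $W\ge10$, $D\ge5$ and $W-D\ge5$.

Suppose $\{x,y\}$ is a cover. Deleting $x$ from the members avoiding $y$, and $y$ from those avoiding $x$, gives two cross-intersecting graphs. Each has at least five edges, so neither has two disjoint edges. They are therefore stars with a common centre $z$. Every member then contains two of $x,y,z$, so $2W\le3D$, a contradiction.

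So there is no cover of size 2, and there are at most ten members. Hence $W=10$, $D=5$, and all weights are 1. By (1), every pair $P$ has
$$m(P)=d(P)+\sum_{u\in P}(5-d(u)).$$
A member avoiding $P$ contains all $d(P)$ points that complete $P$ to a member. This excludes $d(P)\ge3$. If $d(P)=2$, it then gives $m(P)\le2$, so both points of $P$ have degree 5.

Thus the link of a point $u$ with $0<d(u)<5$ is a matching.

* If it has one edge, that edge is a cover.
* If it has at least three edges, at most four members avoid $u$, so $W\le8$.
* If it is $\{12,34\}$, then eight members avoid $u$. So each of $13,14,23,24$ lies in exactly two members, whose third points are outside $\{1,2,3,4\}$. But then the members through $13$ and those through $24$ cannot all intersect.

So the family is 5-regular on six points, and all pair degrees equal 2. It is therefore $\mathbb D$, a contradiction. ∎

For $r=3$ and $C=3/2$, the design $\mathbb D$ ties with $\mathbb F$. The uniqueness assertion in [MPW] needs this exception.

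## 5. From weighted inequalities to exact results

Fix $k\ge2$, and write $B_j=\binom{n-j}{r-j}$.

**Lemma 8.** There is $c_k$ with the following property. If $r\ge k$, $n\ge c_kr$ and $\mathcal F\subseteq\binom{[n]}r$ is intersecting, then there are a set $J$ with $|J|\le c_k$ and an intersecting family $\mathcal B$ of nonempty subsets of $J$, each of size at most $k$, such that all but $c_kB_{k+1}$ members $F$ satisfy $F\cap J\in\mathcal B$.

*Proof.* At most $2^{|J|}B_{k+1}$ sets meet $J$ in more than $k$ points, so we may ignore the size restriction on members of $\mathcal B$. For $r$ above a constant, apply Dinur–Friedgut with $\ell=k+1$. The traces on $J$ of the resulting family intersect, because $n\ge2r+|J|$.

For bounded $r$, repeatedly replace a member by a proper subset that still covers the current family. The final family consists of minimal covers of itself, each of size at most $r$. Branching on an uncovered member shows that there are at most $r^r$ such covers. Take $J$ to be their union. The traces of $\mathcal F$ on $J$ then intersect. ∎

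Define the *exceptional* designs and a number $C_k$ as follows.

| $k$ | exceptional designs | $C_k$ |
|---|---|---|
| $2$ | $\mathbb K$ | $1$ |
| $3$ | $\mathbb K,\mathbb D,\mathbb F$ | $3/2$ |
| $4$ | $\mathbb F,\mathbb P$ | $7/3$ |
| $\ge5$ | planes of order $k-1$ | $k-1$ |

Put $\gamma=\gamma(C)=k^2-k+1-kC$. For $\mathcal B$ as in Lemma 8, let $\phi_{\mathcal B}(C)$ be the supremum of $W-CD$ over nonnegative weights on $\mathcal B$ that are at most 1 on its $k$-sets. Weights on smaller sets are unrestricted.

**Lemma 9.** There is $0<\eta_k<1/6$ such that $\phi_{\mathcal B}(C)\le(1-\eta_k)\gamma$ whenever $\mathcal B$ contains no exceptional design, $C\ge\max\{1,C_k-\eta_k\}$ and $\gamma>0$.

*Proof.* For $k=2$, the members have a common point, so $\phi_{\mathcal B}(C)=0$.

Let $k\ge3$. By Füredi's theorem, $\phi_{\mathcal B}(C)=0$ for $C\ge k-1$. The members of size less than $k$ have total weight at most $D$ if $k=3$, at most $2D$ if $k=4$, and at most $(k-3/2)D$ if $k\ge5$. So the convex function $\phi_{\mathcal B}$ is finite on $[C_k-1/3,\infty)$ and continuous in the interior. The supremum is attained there, since it is the value of a linear program.

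We claim that $\phi_{\mathcal B}(C_k)<\gamma(C_k)$. This is clear for $k\ge5$. For $k=3,4$, take optimal weights. Split each smaller set into copies of weight at most 1, and pad each copy to size $k$ with its own new points. This preserves $W$ and $D$ and creates no exceptional design. Lemma 7 and Theorem 4 now give the claim, as $\gamma(C_k)$ equals $5/2$ and $11/3$ respectively.

By convexity, $\phi_{\mathcal B}<\gamma$ on $[C_k,k-1]$. There are finitely many $\mathcal B$ up to isomorphism, so continuity and compactness give $\eta_k$. ∎

**Proposition 10.** Suppose a plane of order $k-1$ exists, counting $\mathbb K$ as a plane of order 1. There is $K_k$ such that, for $C$ as in Lemma 9, $r\ge k$ and $n\ge K_kr/\gamma$, every extremal family $\mathcal F$ has type $\mathcal P$ for some exceptional $\mathcal P$, and $d_C(\mathcal F)=\Lambda(\mathcal P)$.

*Proof.* Put $\varepsilon=1/K_k$. Implied constants depend only on $k$. We have $r/n\le\varepsilon\gamma=O(\varepsilon)$, so
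$$B_{k+1}\le\varepsilon\gamma B_k,\qquad\binom{n-c}{r-j}=(1+O(\varepsilon))B_j\quad\text{for }j\le k\text{ and bounded }c.$$

Consider an exceptional design $\mathcal P$ on a $v$-set $V$. Every cover of $\mathcal P$ of size at most $v/C$ contains a block. For $\mathbb K$, $\mathbb D$ and $\mathbb F$ this is true of every cover, since these designs are not 2-colourable. For the other planes it follows from Bruen's bound. Indeed, $v/C<6$ for $\mathbb P$, and $v/C<k+1$ when $k\ge5$.

Averaging degrees over $V$ gives, for every family $\mathcal G$,
$$d_C(\mathcal G)\le\sum_{F\in\mathcal G}(1-C|F\cap V|/v).\tag{14}$$
If $\Lambda(\mathcal P)>0$, every family of type $\mathcal P$ has $d_C=\Lambda(\mathcal P)$, because degrees outside $V$ are $O(\varepsilon)$ times those in $V$. The family $\mathcal A(\mathcal P)$ has type $\mathcal P$. For $k\le4$ this follows from point-transitivity, and for $k\ge5$ its traces on $V$ are exactly the lines. Therefore
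$$d_C(\mathcal F)\ge\Lambda(\mathcal P)\ \text{ for all exceptional }\mathcal P,\qquad d_C(\mathcal F)\ge(1-O(\varepsilon))\gamma B_k.\tag{15}$$
The second bound comes from the plane of order $k-1$.

*Step 1: approximate structure.* Apply Lemma 8, and let $\mathcal F'$ consist of the members with trace in $\mathcal B$. By (15),
$$\phi_{\mathcal B}(C)B_k\ge d_C(\mathcal F')\ge d_C(\mathcal F)-c_kB_{k+1}\ge(1-O(\varepsilon))d_C(\mathcal F).\tag{16}$$
For small $\varepsilon$, Lemma 9 shows that $\mathcal B$ contains an exceptional design $\mathcal P$. Let it have $v$ points forming the set $V$, and block size $j\le k$. Every member of $\mathcal F'$ covers $\mathcal P$, so it has at least $j$ points in $V$. Since $d_C(\mathcal F')>0$, (14) gives $\theta:=1-Cj/v>0$.

Put $N=n-v$ and $a=r-j$, and define
$$\mathcal F[S]=\{F\setminus V:F\in\mathcal F,\ F\cap V=S\},\qquad X=\sum_{L\in\mathcal P}\Big(\binom Na-|\mathcal F[L]|\Big).$$
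By (14), $d_C(\mathcal F')\le\Lambda(\mathcal P)-\theta X$. Also $\Lambda(\mathcal P)\le\theta|\mathcal P|B_j$. Together with (15) and (16), these give
$$X=O(\varepsilon B_j),\qquad\gamma B_k=O(\theta B_j).\tag{17}$$

*Step 2: exact structure.* Suppose $S\subseteq V$ avoids a block $L$ and $\mathcal F[S]\ne\emptyset$. Put $b=r-|S|$, and write $|\mathcal F[S]|=\binom y{N-b}$ with $y\ge N-b$.

No member of $\mathcal F[L]$ is disjoint from a member of $\mathcal F[S]$. Apply Kruskal–Katona to the complements in $[n]\setminus V$ of the members of $\mathcal F[S]$. With (17), this gives
$$\binom ya\le X<\binom{N-k-1}a.$$
Hence $y<N-k-1$. The ratio $\binom y{N-b}/\binom ya$ increases with $y$, so by (17)
$$|\mathcal F[S]|\le X\,\frac{\binom{N-k-1}{b-k-1}}{\binom{N-k-1}a}=O\Big(\frac{B_{k+1}}{B_j}\Big)X=O(\varepsilon\theta X).$$
Sum over the at most $2^v$ such sets $S$, and apply (14) to $\mathcal F$. We get
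$$d_C(\mathcal F)\le\Lambda(\mathcal P)-\theta X+O(\varepsilon\theta X).$$
For small $\varepsilon$, (15) forces $X=0$. Hence every member of $\mathcal F$ covers $\mathcal P$, and $d_C(\mathcal F)=\Lambda(\mathcal P)$. Equality requires $\mathcal A(\mathcal P)\subseteq\mathcal F\subseteq\mathcal A^+(\mathcal P)$ and equal degrees on $V$. ∎

**Proof of Theorem 1.** Apply Proposition 10 with $k=2$ on $[1,\frac32-\eta_3)$, with $k=3$ on $[\frac32-\eta_3,\frac73-\eta_4)$, and with $k=4$ on $[\frac73-\eta_4,\frac{13}4)$. In the first two ranges $\gamma$ is bounded below by a positive constant, and in the third $\gamma=13-4C$. So a single $K$ suffices. Conversely, for each of the four designs with $\Lambda(\mathcal P)>0$, every family of type $\mathcal P$ has $d_C=\Lambda(\mathcal P)$, by the degree comparison after (14). ∎

**Proof of Theorem 3.** Apply Proposition 10 with $k=q+1$. Since $k<v/C<k+1$, we have $\mathcal A(\mathcal P)=\mathcal A^+(\mathcal P)=\{F:F\cap V\text{ is a line}\}$. ∎

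**Proof of Corollary 2.** For (b), we have $\Lambda(\mathbb K)=\Lambda(\mathbb D)=\Lambda(\mathbb F)=0$. The plane $\mathbb P$ has 13 lines and $13\cdot9=117$ five-point sets containing a line. This gives the formula.

For (a), put $b_i=\binom{n-7}{r-i}$. Then $\Lambda(\mathbb K)=0$, $\Lambda(\mathbb P)=O(b_4)$, and
$$\Lambda(\mathbb F)=(7-3C)b_3+(28-16C)_+b_4,\qquad\Lambda(\mathbb D)=(10-5C)_+(b_3+b_4).$$
For large $K$ we have $\Lambda(\mathbb F)>\Lambda(\mathbb P)$ and $b_3\ge5b_4>0$. If $C\ge2$, then $\Lambda(\mathbb D)=0$. If $C<2$, then
$$\Lambda(\mathbb F)-\Lambda(\mathbb D)\ge(2C-3)b_3+(18-11C)b_4\ge(3-C)b_4>0.$$
So the extremal families are exactly those of type $\mathbb F$, which is the conclusion of the main theorem of [MPW]. ∎

**Sharpness.** For $r\ge4$, $n\ge Kr$ and $13/6<C<7/3$, we have
$$\frac{\Lambda(\mathbb P)}{\Lambda(\mathbb F)}=\Theta\Big(\frac r{(7-3C)n}\Big).$$
So there is an absolute $c>0$ such that the conclusion of (a) fails whenever $Kr\le n\le cr/(7-3C)$. In the same way, for $r\ge5$, the plane of order 4 beats $\mathbb P$ whenever $Kr\le n\le cr/(13-4C)$.
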